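\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\HH}{\mathcal H\kern-5.2pt\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\widehat{\mathcal O}}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tal}{\tilde\alpha}
\newcommand{\tR}{\widetilde R}
\newcommand{\tW}{\widetilde W}
\newcommand{\hW}{\widehat W}
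\newcommand{\hw}{\widehat w}
\newcommand{\sht}{\mathrm{sht}}
\newcommand{\lng}{\mathrm{lng}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Irreducibility without modular invariance]
{Irreducibility of spherical representations of double affine
Hecke algebras without modular invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

This paper extends Cherednik's irreducibility theorem to
representations that are not $\tau_-$-invariant. Let $\V$ be the
polynomial representation of the double affine Hecke algebra (DAHA) of
a reduced irreducible root system $R$, and let $\V'=\V/Rad$ be its
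quotient by the radical of the duality pairing. By Theorem 5.1 of
\cite{C1}, $\V'$ is irreducible if it is finite dimensional and the
automorphism $\tau_-$ preserves $Rad$. When $q$ is a root of unity the
first condition is automatic, but the second fails for generic $t$, as
is shown in the same paper.

We prove that {\em at every root of unity $q$, the module $\V'$ is
irreducible whenever the integral roots of $q^{-\rho_k}$ form a
parabolic subsystem of $R$}. Given $R$ and $q$, this covers all but
finitely many pairs $(t_{\sht},t_{\lng})$, and it covers all integral
$k$. If $t_{\sht}=t_{\lng}$, there are no exceptions at all.
Theorem \ref{MAIN} treats all $q$ together: a finite dimensional $\V'$
is irreducible if $t_{\sht}=t_{\lng}$, or if an explicit subquotient
$\Omega$ of the affine Weyl group has no torsion.

Exceptions do exist. For every non-simply-laced $R$ we find parameters
for which $\V'$ is {\em finite dimensional and reducible}, both at
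roots of unity and away from them (Theorem \ref{RED}). Thus finite
dimensionality implies irreducibility for all parameters if and only
if $R$ is simply-laced. For $B_n$ and $C_n$, with $k$ negative and $q$
not a root of unity, our condition on $\Omega$ is necessary and
sufficient. We do not obtain a full list of the reducible cases when
$t_{\sht}\ne t_{\lng}$ and $\Omega$ has torsion; both outcomes occur
there.

\medskip
{\bf Generic $q$.}
It is asserted in \cite{C1}, and recalled in \cite{C3}, that a finite
dimensional $\V'$ is always irreducible when $q$ is not a root of
unity. Our examples show that this needs a restriction on $t$. The
smallest one has type $B_2$ and dimension $3$. The proof of the
$\tau_-$-invariance in \cite{C1} divides by a value of a theta
function, and this value can be zero. The reducibility of $\V$ itself
for generic $q$ was determined in \cite{C3}, and in \cite{E} for the
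degenerate DAHA.

\medskip
{\bf Methods.}
The use of the projective action of $PSL(2,\Z)$ is Cherednik's idea.
At roots of unity this group moves $\V'$, so we let it act on the
{\em Poisson core} of an annihilator. The point is that, when $\Omega$
has no torsion, $\tau_\pm$ are locally Hamiltonian flows and preserve
the core. Poisson orders and cores are due to Brown and Gordon
\cite{BG}; they were applied to the DAHA of type $A$ in \cite{VV1}.

For equal parameters we use fixed points in affine Springer fibers and
the Kostant slice. Away from roots of unity these tools appear in
\cite{V,VV2,OY}. At roots of unity the relevant fixed subgroup is itself
a loop group, and its rational conjugacy classes have to be controlled.
The local operators of Section 3 are of the kind used in \cite{L,C3,W},
and modules generated by an evaluation functional are studied in
\cite{EMV}.

\section{Affine Weyl groups}

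We follow the notation of \cite{C1} and work over $\C$. The root system
$R\subset\R^n$ has simple roots $\al_i$, fundamental weights $\om_i$,
Weyl group $W$, and root and weight lattices $Q\subset P$. The number
$\nu_\al=(\al,\al)/2$ is $1$ for short roots and $\nu$ for long ones.
In the simply-laced case $\nu=1$ and $t_{\sht}=t_{\lng}$.

The affine roots $\tal=[\al,\nu_\al j]\in\tR$, $j\in\Z$, are regarded
as the functions $(\al,\cdot)+\nu_\al j$ on $\R^n$. We put
$\al_0=[-\vartheta,1]$ for the highest short root $\vartheta$. Let $A_0$
be the alcove on which $\al_0,\dots,\al_n$ are positive. The reflections
$s_0,\dots,s_n$ generate $\tW=W\ltimes Q$.

The letter $B$ denotes a lattice between $Q$ and $P$. When $q$ is a root
of unity, it may also denote the auxiliary lattice
$$
B_*=\{b=(b',b'')\in P\oplus P\mid b'-b''\in Q\},\qquad
(a,b)=(a',b')-(a'',b'').
$$
Here $W$ acts on the first component and $Q=Q\oplus0$. The form on $B_*$
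is even and nondegenerate, and $B_*/Q\simeq P$ has no torsion. In all
cases $\hW=W\ltimes B=\Pi\ltimes\tW$, where $\Pi\simeq B/Q$ permutes
$\al_0,\dots,\al_n$.

Fix $q,t_{\sht},t_{\lng}\in\C^*$ together with the fractional powers
needed below. We write $q_\al=q^{\nu_\al}$, $t_\al=q_\al^{k_\al}$ and
$t_i=t_{\al_i}$. Let $\TT_B=\Hom(B,\C^*)$, with coordinate ring
$\C[X]=\bigoplus_{b\in B}\C X_b$, and put $X_{[b,j]}=q^jX_b$. The group
$\hW$ acts on $\C[X]$ and on $\TT_B$ by
$$
w(X_a)=X_{w(a)},\qquad b(X_a)=q^{-(a,b)}X_a,\qquad
(\hw f)(x)=f(\hw^{-1}x).
$$
The {\bf evaluation point} $\xi=q^{-\rho_k}$ is given by
$X_b(\xi)=\prod_{\al>0}t_\al^{-(b,\al^\vee)/2}$. In particular
$X_{\al_i}(\xi)=t_i^{-1}$ for $i>0$. Let
$$
\tR^0=\{\tal\mid X_{\tal}(\xi)=1\},\qquad
\tR^1=\{\tal\mid X_{\tal}(\xi)=t_\al^{-1}\},
$$
and let $R^0,R^1$ be their images in $R$. We call the roots in $R^0$
{\bf integral}. The reflections in $\tR^0$ generate a normal subgroup
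$\tW^0$ of the stabilizer $\tW_\xi$ of $\xi\in\TT_P$. We set
\begin{equation}
\Omega=\tW_\xi/\tW^0 .
\end{equation}
This group is finite if $q$ is not a root of unity.

\begin{proposition}\label{OMEGA}
Let $q$ be a primitive $N$-th root of unity.

i) The group $\Omega$ has no torsion if and only if $R^0$ is parabolic,
i.e., $R^0=R\cap\Q R^0$. In that case $\hW_\xi/\tW^0$ is a free abelian
group for $B=B_*$.

ii) If $R^0$ is not parabolic, then $t_{\sht}$ and $t_{\lng}$ are roots
of unity of order bounded in terms of $R$ and $N$.
\end{proposition}

\begin{proof}
Take $B=B_*$. The stabilizer of $\xi$ in $\tW$ is the same as for $P$.
Let $N_\al$ be the order of $q_\al$. Then $R_N=\{N_\al\al\}$ is a root
system with Weyl group $W$, and $R^0_N=\{N_\al\al\mid\al\in R^0\}$
consists of its roots that equal $1$ at $\xi$. Let
$$
\Lambda=\{a\in B_*\mid (a,B_*)\subset N\Z\}.
$$
Translations from $\Lambda$ act trivially on $\TT_B$, and the other
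translations have no fixed points. One has $\Lambda\cap Q=\Z R_N$.

The coroots $\al^\vee/N_\al$ are integral on $\Lambda$, and $\Lambda$
contains the elements $N_{\al_i}(\om_i,\om_i)\in P\oplus P$. So
$(\Lambda,R_N)$ is the root datum of a reductive group with simply
connected derived group. By Steinberg's theorem \cite{St2}, the
stabilizer of $\xi|_\Lambda$ in $W$ is the Weyl group of $R^0_N$. If $bw$
fixes $\xi$, then $w$ fixes $\xi|_\Lambda$. Hence
$\hW_\xi=\Lambda\tW^0$. The group $\tW^0$ is an affine Weyl group with
translation lattice $\Z R_N^0$. Therefore
$$
\Omega=\Z R_N/\Z R^0_N,\qquad \hW_\xi/\tW^0=\Lambda/\Z R_N^0 .
$$
Since $R_N^0=R_N\cap\Z R_N^0$, the first group has no torsion exactly
when $R^0$ is parabolic. Since $\Lambda/\Z R_N\subset B_*/Q$, the two
groups have the same torsion. This proves (i).

Let $h(\al)=(h_{\lng},h_{\sht})$ be the sums of the coefficients of the
long and of the short simple roots in $\al$. Each $\al\in R^0$ gives
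$(t_{\lng}^{h_{\lng}}t_{\sht}^{h_{\sht}})^N=1$. This settles (ii) in the
simply-laced case. Otherwise we must show that $h(R^0)$ spans $\Q^2$.
All subsystems in type $A$ are parabolic, so the parabolic subsystem
$R\cap\Q R^0$ contains $B_2$ or $G_2$. The vectors $h(\al)$ of such a
subsystem are not all proportional. This is clear for $B_n,C_n,G_2$.
For $F_4$, the positive long roots give $(1,0)$ twice and
$$
(2,0),(1,2),(2,2),(3,2),(1,4),(2,4),(3,4),(3,6),(4,6),(5,6).
$$
Proportional vectors occur only within two subsystems $A_2$, and so
never for orthogonal long roots.
\end{proof}

{\bf Types $B_n$ and $C_n$.}
We use coordinates $\ep_0,\dots,\ep_{n-1}$. The simple roots are the
$\ep_i-\ep_{i-1}$ together with $\ep_0$, respectively $2\ep_0$. Put
$x_i=X_{\ep_i}(\xi)^{-1}$, and define a group $E$ and two of its
elements $S_\pm$ as follows:
\begin{align*}
B_n:&\quad x_i=t_{\sht}t_{\lng}^i,&& E=\C^*/q^{2\Z},&&
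S_+=-q^{2\Z},\ \ S_-=-q^{1+2\Z};\\
C_n:&\quad x_i=t_{\lng}^{1/2}t_{\sht}^i,&& E=\C^*/q^{\Z},&&
S_\pm=\pm q^{1/2+\Z}.
\end{align*}

\begin{proposition}\label{BC}
For $B_n$, $C_n$ and any $q$, the group $\Omega$ has torsion if and only
if $x_i\in S_+$ and $x_j\in S_-$ for some $i\neq j$.
\end{proposition}

\begin{proof}
The root $\ep_i\pm\ep_j$ is integral when $x_ix_j^{\pm1}=1$ in $E$. The
root proportional to $\ep_i$ is integral when $x_i\in q^\Z$ for $B_n$,
and when $x_i\in\pm q^\Z$ for $C_n$.

Let $q$ have order $N$. If $N$ is odd for $B_n$ or even for $C_n$, then
$S_+=S_-$ is the only element of order $2$ in $E$. The coordinates in
this class give a subsystem of type $D$, and $R^0$ is parabolic unless
there are at least two of them. For the other parity, $S_\pm$ are the
two solutions of $x^2=1$ in $E$. Each gives a subsystem of type $B$ or
$C$, and $R^0$ is parabolic unless both occur.

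Let $q$ have infinite order. Consider the stabilizer of the coordinates
$X_{\ep_i}(\xi)$ in $W\ltimes\bigoplus\Z\ep_i$. Modulo $\tW^0$, it has
one factor $\Z/2$ for each class $S_\pm$ that occurs, generated by a
reflection in one coordinate from that class. For $B_n$ such a
reflection changes the sign of $X_{(\ep_0+\dots+\ep_{n-1})/2}(\xi)$. For
$C_n$ it lies outside the index two subgroup $\tW$. So $\Omega$ consists
of the even products of these generators.
\end{proof}

\section{Double Hecke algebras}

The algebra $\HH=\HH_B$ is the subalgebra of the smash product
$\C(X)\rtimes\hW$ generated by $\C[X]$, $\Pi$ and
\begin{equation}\label{TI}
T_i=t_i^{1/2}+\frac{t_i^{1/2}X_{\al_i}-t_i^{-1/2}}{X_{\al_i}-1}\,(s_i-1),
\qquad 0\le i\le n .
\end{equation}
It acts on $\V=\C[X]$. We use the following facts from \cite{C1,C2}.
They hold over the ring of Laurent polynomials in the parameters.

The elements $Y_b$ commute, and $Y_b(1)=X_b(\xi)^{-1}$. Each of the sets
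$\{X_aT_{\hw}\}$, $\{T_{\hw}X_a\}$, $\{X_aT_wY_b\}$ is a basis of $\HH$.
There is an anti-involution $\phi$ with $\phi(X_b)=Y_b^{-1}$ and
$\phi(T_i)=T_i$ for $i>0$. The automorphism $\tau_+$ fixes $\C[X]$ and
is induced by
\begin{equation}
\hw\mapsto c(\hw)\hw,\qquad c(bw)=q^{-(b,b)/2}X_b .
\end{equation}
Finally, for $\tau_-=\phi\tau_+\phi$ and
$\sigma=\tau_+\tau_-^{-1}\tau_+$, one has
\begin{equation}\label{SIGMA}
\sigma(X_b)=Y_b^{-1}.
\end{equation}

These facts hold for $B_*$ too. Indeed, they are immediate for the
quantum torus $\mathbb A$ attached to $P$ with the form $-(\,,)$, and
$\HH_{B_*}$ is the subalgebra of $\HH_P\otimes\mathbb A$ spanned by the
$X_{a'}T_wY_{b'}\otimes X_{a''}Y_{b''}$ with $a,b\in B_*$.

\medskip
{\bf The Gaussian near an orbit.}
We identify the completed local ring $\OO_x$ at $x\in\TT_B$ with the
completed symmetric algebra of $B_\C$ by $X_b=X_b(x)e^b$. Then
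$\hw=bw$ maps $\OO_{\hw^{-1}x}$ to $\OO_x$ through its linear part $w$.
Put $\OO=\prod_{x\in\hW\xi}\OO_x$, and let $\nabla_b$ be the derivation
$X_a\mapsto(a,b)X_a$.

\begin{lemma}\label{GAUSS}
Assume that $\Omega$ has no torsion.

i) If $q$ is not a root of unity and $B=P$, there are a character
$\eta$ of $\hW/\tW$ and a unit $u\in\OO$ such that
$c(\hw)=\eta(\hw)\,u/\hw(u)$.

ii) If $q$ is a root of unity and $B=B_*$, there are $f\in\OO^{\hW}$ and
a unit $u\in\OO$ such that $c(\hw)=e^{\nabla_bf}\,u/\hw(u)$ for
$\hw=bw$.
\end{lemma}

\begin{proof}
The functions $c$, $\eta$ and $bw\mapsto e^{\nabla_bf}$ are cocycles of
$\hW$ with values in the coinduced module $\OO^\times$. By Shapiro's
lemma, it suffices to compare their $\xi$-components on $\hW_\xi$. There
$c(bw)=\chi(bw)e^b$, where $\chi(\hw)=c(\hw)(\xi)$ is a character. For
$\tal=[\al,\nu_\al j]$, the reflection $s_{\tal}$ equals $(-j\al)s_\al$,
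so $c(s_{\tal})=X_{\tal}^{-j}$. Thus $\chi$ is trivial on $\tW^0$.

In case (i), $\tW^0=\tW_\xi$, so $\chi$ extends to a character $\eta$ of
$\hW/\tW$. The finite group $\hW_\xi$ fixes a point $v\in\R^n$. Hence
$e^b=e^v/w(e^v)$ for $bw\in\hW_\xi$.

In case (ii), Proposition \ref{OMEGA} gives a homomorphism
$a:\hW_\xi\to\C$ with $\chi=e^a$. On $\Lambda$ it has the form
$(v,\cdot)$, where $v\in B_\C$ is fixed by the linear parts of
$\hW_\xi$. Since $\Lambda$ has finite index, $a(bw)=(v,b)$ on all of
$\hW_\xi$. For dual bases $e_i,e^i$ of $B_\C$, take
$$
f=v+\tfrac12\sum e_ie^i\ \in\ \OO_\xi^{\hW_\xi}=\OO^{\hW}.
$$
Then $\nabla_bf=(v,b)+b$ at $\xi$, as required.
\end{proof}

\section{The radical}

Let $\de_x$ be the evaluation at $x$, an element of the right
$\HH$-module $\V^*$. The duality pairing $\{f,g\}=\de_\xi(\phi(f)g)$ is
symmetric and satisfies $\{Hf,g\}=\{f,\phi(H)g\}$. Its radical $Rad$ is
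the largest submodule of $\V$ in $\ker\de_\xi$ \cite[Lemma 4.1]{C1}. The
map $f\mapsto\{f,\cdot\}$ therefore gives a bijection
\begin{equation}\label{DUAL}
\V'=\V/Rad\ \simeq\ \de_\xi\HH
\end{equation}
that transforms $H$ into $\phi(H)$. If $q$ is a root of unity, $\hW$ acts
on $\TT_B$ through a finite group. Then $\V'$ is finite dimensional,
because $(f-f(\xi))\V\subset Rad$ for $f\in\C[X]^{\hW}$.

A {\bf distribution} at $x$ is a functional that kills a power of the
maximal ideal of $x$. A $\C[X]$-module of finite sums of distributions
is the direct sum of its local parts, and each nonzero local part
contains the corresponding $\de_x$. We write $x\to y$ if
$\de_y\in\de_x\HH$. This relation is transitive.

Let $\bar\al_i\in R$ be the linear part of $\al_i$. Define
$\psi_i:\OO_{s_ix}\to\OO_x$ by
\begin{equation}\label{PSI}
\psi_i=\begin{cases}
\bar\al_i^{-1}(1-s_i)&\text{if } X_{\al_i}(x)=1\ne t_i,\\
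\bar\al_i\,s_i&\text{if } X_{\al_i}(x)=t_i^{-1}\neq1,\\
s_i&\text{otherwise.}
\end{cases}
\end{equation}
A word $\mathbf i=(i_1,\dots,i_l)$ gives points
$x^{(j)}=s_{i_j}\cdots s_{i_1}x$ and a distribution
$\de_x\psi_{\mathbf i}=\de_x\psi_{i_1}\cdots\psi_{i_l}$ at $x^{(l)}$. Let
$\HH^\circ$ be the subalgebra generated by $\C[X]$ and $T_0,\dots,T_n$.

\begin{lemma}\label{WORDS}
The module $\de_x\HH^\circ$ contains all $\de_x\psi_{\mathbf i}$. It is
generated over $\C[X]$ by those for which $\mathbf i$ runs over any
chosen set of reduced words, one for each element of $\tW$.
\end{lemma}

\begin{proof}
By (\ref{TI}), on distributions at a given point $T_i=g_1+g_2\psi_i$,
where $g_1,g_2$ are local functions and $g_2$ is a unit. Also
$g\psi_i-\psi_is_i(g)$ is multiplication by a local function. Let
$\mathcal D_l=\sum_{l(w)\le l}\de_xT_w\C[X]$. Induction on $l$ gives
$\de_xT_{i_1}\cdots T_{i_l}\equiv\de_x\psi_{\mathbf i}\,g$ modulo
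$\mathcal D_{l-1}$, with $g$ a unit. Both claims follow.
\end{proof}

\begin{proposition}\label{RETURN}
The module $\V'$ is irreducible if and only if
\begin{equation}\label{RET}
\xi\to y\quad\text{implies}\quad y\to\xi .
\end{equation}
Neither the irreducibility nor the finite dimensionality of $\V'$
depends on $B$.
\end{proposition}

\begin{proof}
The first claim follows from (\ref{DUAL}), since every nonzero submodule
of $\de_\xi\HH$ contains some $\de_y$.

Let $\rightsquigarrow$ be the relation defined by $\HH^\circ$. Suppose
that a finite group $C$ preserves it. If
$\xi\rightsquigarrow y\rightsquigarrow c\xi$ with $c\in C$, then
$c\xi\rightsquigarrow c^2\xi\rightsquigarrow\cdots\rightsquigarrow\xi$.
Hence (\ref{RET}) holds for $\rightsquigarrow$ if and only if it holds
for the relation ``$x\rightsquigarrow cy$ for some $c\in C$''.

Taking for $C$ the image of $\Pi$ in the automorphisms of $\TT_B$, we
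obtain the relation $\to$ for $B$. Next, let $C$ consist of the
$c\in\Hom(B/Q,\C^*)$ with $c\xi\in\tW\xi$. This group is finite, since
its elements are trivial on $Q+B^W$. The vanishing of
$\de_x\psi_{\mathbf i}$ depends only on $x|_Q$. So by Lemma \ref{WORDS}
we now obtain, on $\tW\xi$, the pullback of the relation $\to$ for $Q$.

Finally, let $q$ have infinite order. Stabilizers are then finite, so
$\dim\V'<\infty$ if and only if only finitely many of the generators
$\de_\xi\psi_{\mathbf i}$ are nonzero. This does not depend on $B$.
\end{proof}

\section{Poisson cores}

In this section $q$ is a root of unity and $B=B_*$. The center $Z$ of
$\HH$ contains $Z_X=\C[X]^{\hW}$ and $\phi(Z_X)$, so $\HH$ is a finite
$Z$-module. An element $z\in Z$ acts on $\V$ as multiplication by $z(1)$,
and $z(1)\in Z_X$ by (\ref{TI}). In particular $Z$ acts on $\V'$ by
scalars.

Replace $q$ by $qe^\hbar$. This gives a flat deformation $\mathbf H$ of
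$\HH$ over $\C[[\hbar]]$, with polynomial representation $\mathbf V$. The
Lie algebra
$$
\ZZ=\{z\in\hbar^{-1}\mathbf H\mid[z,\mathbf H]\subset\mathbf H\}
$$
acts on $\HH$ by derivations. It contains the abelian subalgebra
$\ZZ_X=\hbar^{-1}Z_X$, where polynomials are lifted with constant
coefficients. Let $\ZZ_{\V}$ be the subalgebra of elements that preserve
$\mathbf V$. For $z\in\ZZ$, the reduction of $\hbar z$ is central, so it
acts on $\V$ as some $f\in Z_X$. Then $z-\hbar^{-1}f\in\ZZ_{\V}$. Thus
\begin{equation}\label{PBW}
\ZZ=\ZZ_{\V}+\ZZ_X,\qquad U(\ZZ)=U(\ZZ_{\V})\,U(\ZZ_X).
\end{equation}

The {\bf core} of a module $M$ is
$$
\CC(M)=\{H\in\HH\mid U(\ZZ)H\subset\Ann M\}.
$$
It is the largest $\ZZ$-stable ideal in $\Ann M$, and it is prime if
$\Ann M$ is prime \cite[3.3.2]{D}. The maps $\phi$ and $\tau_\pm$ lift to
$\mathbf H$, so they permute the $\ZZ$-stable ideals.

\begin{lemma}\label{FLOW}
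Assume that $\Omega$ has no torsion. If $M$ is finite dimensional and
its $X$-weights lie in $\hW\xi$, then $\tau_+(\CC(M))=\CC(M)$.
\end{lemma}

\begin{proof}
For $f\in Z_X$, the derivation $D_f$ given by $\hbar^{-1}f$ kills $\C[X]$.
In the smash product it sends $\hw=bw$ to $(\nabla_bf)\hw$.

The ring $\OO^{\hW}$ is the completion of $Z_X$ at the maximal ideal
$\fm$ of $\xi$. The algebra
$\OO^{\hW}\otimes_{Z_X}\HH=\bigoplus\OO\,T_{\hw}$ acts on $M$. By
continuity, $D_f$ is defined on it for all $f\in\OO^{\hW}$, and
$D_f^k(H)$ kills $M$ for all $H\in\CC(M)$ and $k\ge0$.

The map $D_f$ is $\OO$-linear and preserves the submodules of finite rank
defined by the Bruhat order. So $\exp(\pm D_f)$ converges modulo every
power of $\fm$, and it sends $\hw=bw$ to $e^{\pm\nabla_bf}\hw$. For $f$
and $u$ from Lemma \ref{GAUSS},
$$
\tau_+^{\pm1}(H)=u^{\pm1}\exp(\pm D_f)(H)\,u^{\mp1}.
$$
Hence the $\ZZ$-stable ideals $\tau_+^{\pm1}(\CC(M))$ kill $M$. They are
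therefore contained in $\CC(M)$.
\end{proof}

\begin{proposition}\label{CORE}
Let $L$ be an irreducible quotient of $\V'$. If $\sigma$ preserves
$\CC=\CC(L)$, then $\V'$ is irreducible.
\end{proposition}

\begin{proof}
{\em Step 1: $\CC$ kills $\V'$.}
The operators induced by $\ZZ_{\V}$ on $\V$ preserve $\CC\V$. So the
ideal $J=\Ann(\V/\CC\V)$ is $\ZZ_{\V}$-stable, and clearly
$J\subset\Ann L$. Let $f\in\CC\V$, and regard it as an element of
$\C[X]\subset\HH$. It belongs to $J$, because $\CC\V$ is an ideal of the
commutative ring $\V$. It is killed by $\ZZ_X$. By (\ref{PBW}),
$$
U(\ZZ)f=U(\ZZ_{\V})f\subset J\subset\Ann L .
$$
Thus $f\in\CC$, and so $\sigma(f)=f(Y^{-1})$ kills $L$. Applying it to
the image of $1$, we find $f(\xi)=0$. Therefore the submodule $\CC\V$
lies in $\ker\de_\xi$, and hence in $Rad$.

{\em Step 2: $\V'$ is semisimple} (cf.\ \cite{BG}).
The algebra $\mathcal A=\HH/\CC$ is prime. It is finite over the image
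$\bar Z$ of $Z$, which is a domain. Consider the tensors
$\sum a_i\otimes b_i\in\mathcal A\otimes_{\bar Z}\mathcal A$ such that
$$
\sum aa_i\otimes b_i=\sum a_i\otimes b_ia\quad(a\in\mathcal A),
\qquad \sum a_ib_i\in\bar Z .
$$
The resulting sums $\sum a_ib_i$ form an ideal $\mathfrak s$ of $\bar Z$.
It is $\ZZ$-stable by the Leibniz rule.

Over the fraction field of $\bar Z$, the algebra $\mathcal A$ becomes
simple and finite dimensional, hence separable. Clearing denominators in
a separability idempotent shows that $\mathfrak s\ne0$. By the maximality
of $\CC$, the nonzero $\ZZ$-stable ideal $\mathfrak s\mathcal A$ does not
kill $L$. So $\mathfrak s$ is not contained in the maximal ideal
$\fm'\subset\bar Z$ that kills $\V'$. Hence $\mathcal A/\fm'\mathcal A$
has a separability idempotent and is semisimple. By Step 1, $\V'$ is a
module over it.

{\em Step 3.}
Suppose that $\V'=M_1\oplus M_2$. The $M_i$ are ideals of the ring $\V'$
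and $M_1M_2=0$. So $\de_\xi$ vanishes on one of them, and that one is
zero by the maximality of $Rad$.
\end{proof}

\section{Equal parameters}

In this section $B=Q$ and $t_{\sht}=t_{\lng}=t\neq1$.

Let $\dot G$ be the simple, simply connected, simply-laced group with a
pinned automorphism $\varsigma$ of order $\nu$ whose fixed subgroup has
root system $R$. For $R=B_n,C_n,F_4,G_2$ its type is
$D_{n+1},A_{2n-1},E_6,D_4$. Let $\varsigma$ act on $K=\C(\!(z)\!)$ by
$z\mapsto e^{2\pi i/\nu}z$. Put $G=\dot G(K)^\varsigma$ and
$\fg=\dot\fg(K)^\varsigma$. The real roots of $\fg$ form $\tR$.

We use the standard geometry of the affine flag variety $\BB$ of $G$
\cite{Ku,PR}, and identify alcoves with its torus-fixed points. For
$\fb\in\BB$, let $\fn(\fb)\supset\fn_i(\fb)$ be the pronilpotent radicals
of the Iwahori subalgebra and of the minimal parahoric subalgebra of type
$i$ that contains it. The quotients form line bundles $\mathcal L_i$. The
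rule $\bar\al_i\mapsto c_1(\mathcal L_i)$ attaches a cohomology class
$f(\fb)$ to each $f$ in the symmetric algebra of $Q_\C$.

The automorphism
$$
\theta:\ \ga(z)\mapsto\Ad\rho^\vee(t^{-1})\,\ga(qz)
$$
acts on the root space of $\tal$ by $X_{\tal}(\xi)$. Let $\BB_x$ be the
set of $\theta$-fixed flags at which $\theta$ acts on each $\mathcal L_i$
by $X_{\al_i}(x)$. It is open and closed in $\BB^\theta$, and it is
$G^\theta$-stable. The alcove $wA_0$ lies in $\BB_{w^{-1}\xi}$. A Schubert
cell is a product of root subgroups, and its fixed locus is the product
of those with roots in $\tR^0$. Put
$$
\fv=\{\ga\in\fg\mid\theta\ga=t^{-1}\ga\},\qquad \fv_A=\fv\cap\fn(A),
\qquad \NN_x=\bigcup_{\fb\in\BB_x}\fv\cap\fn(\fb).
$$
A subset of $\fv_A$ is called closed if it is defined by polynomial
equations in finitely many coefficients.

\begin{lemma}\label{GEOM}
Let $A\in\BB_x$ be an alcove. If $x\to y$, then $\fv_A\subset\NN_y$.
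Otherwise $\fv_A\cap\NN_y$ is a countable union of proper closed subsets
of $\fv_A$.
\end{lemma}

\begin{proof}
Fix a word $\mathbf i$. Let $J^0$ and $J^1$ be the sets of $j$ for which
$X_{\al_{i_j}}(x^{(j-1)})$ equals $1$ and $t^{-1}$ respectively. Let
$\mathcal Z$ be the variety of chains $\fb_0=A,\fb_1,\dots,\fb_l$ of fixed
flags such that $\fb_{j-1},\fb_j$ lie on one line of type $i_j$ and are
distinct for $j\notin J^0$. Then $\fb_j\in\BB_{x^{(j)}}$.

Adding $\fb_j$ to a chain is a $\mathbb P^1$-bundle for $j\in J^0$, and
integration over its fibers is the divided difference, up to sign. For
$j\notin J^0$ it is an isomorphism, and
$f(\fb_j)=(s_{i_j}f)(\fb_{j-1})$. Comparing with (\ref{PSI}), we obtain
\begin{equation}\label{INT}
\de_x\psi_{\mathbf i}(f)=\pm\int_{\mathcal Z}\mathrm{eu}\cdot f(\fb_l),
\qquad \mathrm{eu}=\prod_{j\in J^1}\bar\al_{i_j}(\fb_{j-1}).
\end{equation}

For $\ga\in\fv_A$, define $\mathcal Z(\ga)\subset\mathcal Z$ by imposing
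the conditions $\ga\in\fn_{i_j}(\fb_{j-1})$ one after another. The earlier
conditions give $\ga\in\fn(\fb_{j-1})$. So the $j$-th condition is
automatic for $j\notin J^1$, by comparison of $\theta$-eigenvalues. For
$j\in J^1$ it is the vanishing of a section of $\mathcal L_{i_j}$ at
$\fb_{j-1}$. Thus $\mathrm{eu}\cap[\mathcal Z]$ is represented by a cycle
on $\mathcal Z(\ga)$; see \cite[Ch.~2]{F}.

If $x\to y$, then by Lemma \ref{WORDS} there is a word with $x^{(l)}=y$
and $\mathrm{eu}\neq0$. So $\mathcal Z(\ga)\ne\emptyset$ for every
$\ga\in\fv_A$, and $\fv_A\subset\NN_y$.

For the second claim, let $C_w$ be the set of $\ga\in\fv_A$ such that
$\ga\in\fn(\fb)$ for some $\fb\in\BB_y$ in position $\le w$ relative to
$A$. These sets are closed, since Schubert varieties are projective, and
their union is $\fv_A\cap\NN_y$. Suppose that $C_w=\fv_A$, with $w$
minimal. We must show that $x\to y$.

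Take a reduced word $\mathbf i$ for $w$ and a point $\ga$ outside all
$C_v$ with $v<w$. Then $x^{(l)}=y$. The space $\fn(A)\cap\fn(\fb)$ lies in
all the radicals $\fn_{i_j}(\fb_{j-1})$ along a minimal gallery from $A$
to $\fb$. So $\mathcal Z(\ga)$ is the set of fixed points $\fb$ of the
open cell with $\ga\in\fn(\fb)$. It is nonempty, projective and affine,
hence finite.

For each fixed $\fb$ in the open cell, $\fv_A\cap\fn(\fb)$ has codimension
$|J^1|$ in $\fv_A$. Counting dimensions in the variety of pairs
$(\ga,\fb)$, truncated to finitely many coefficients, gives
$\dim\mathcal Z=|J^1|$. So the $|J^1|$ equations intersect properly at each
point of $\mathcal Z(\ga)$, and $\int_{\mathcal Z}\mathrm{eu}>0$. By
(\ref{INT}), $x\to y$.
\end{proof}

When $q$ is a root of unity, let $F\subset K$ be the subfield fixed by
$\theta$ and $\varsigma$. It is the field of Laurent series in a power of
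$z$.

\begin{lemma}\label{JORDAN}
Let $q$ be a root of unity, and let $\ga=\ga_s+\ga_n$ be the Jordan
decomposition of $\ga\in\fv$. Then $\ga\in\NN_y$ if and only if
$\ga_s\in\NN_y$.
\end{lemma}

\begin{proof}
Both components lie in $\fv$. The neutral elements of the
$\mathfrak{sl}_2$-triples through $\ga_n$ in the centralizer of $\ga_s$
form an affine space over $K$ \cite{K1}. It is stable under $\theta$ and
$\varsigma$, which commute and are semisimple over $F$. So it has a fixed
point. This gives a cocharacter $\lambda$ with
$\lambda(F^*)\subset G^\theta$ and $\Ad\lambda(c)\ga=\ga_s+c^2\ga_n$.

If $\ga_s\in\fn(\fb)$, then $\Ad\lambda(c)\ga\in\fn(\fb)$ for $c\in F^*$ of
large valuation. Conversely, let $\ga\in\fn(\fb)$ with $\fb\in\BB_y$. The
flags $\lambda(c)\fb$ with $c\in\C^*$ lie in a single Schubert variety. As
$c\to0$ they have a limit $\fb'\in\BB_y$, and $\ga_s\in\fn(\fb')$.
\end{proof}

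\begin{proposition}\label{EQUAL}
Property (\ref{RET}) holds for every $q$.
\end{proposition}

\begin{proof}
Let $(\mathbf e,2\rho^\vee,\mathbf f)$ be the principal triple of the
pinning, and let $\mathcal S=\mathbf e+\ker\ad\mathbf f$. By \cite{K2}, there
is a polynomial map $\kappa:\dot\fg\to\mathcal S$ that sends $v$ to the
unique point of $\mathcal S$ with the same invariants. It commutes with
$\varsigma$, and $\kappa(cv)=c\Ad\rho^\vee(c^{-1})\kappa(v)$. On each
$\fn(\fb)$, the homogeneous invariants of positive degree take values in
$z\C[[z]]$. Hence
\begin{equation}\label{KOST}
\kappa(\NN)\subset\mathcal S(K)\cap\fv_{A_0}\subset\NN_\xi,
\qquad\text{where }\NN=\textstyle\bigcup_x\NN_x .
\end{equation}

Suppose that $\xi\to y$ but $y\not\to\xi$. Let
$\ga_0\in\mathcal S(K)\cap\fv_{A_0}$ be polynomial in $z$; it will be
chosen below. By Lemma \ref{GEOM}, $\ga_0\in\Ad(u)\fv_A$, where $A\in\BB_y$
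is an alcove and $u\in G^\theta$ is a finite product of root elements.

By the same lemma, there is a convergent series $\ga_1\in\Ad(u)\fv_A$
outside $\NN_\xi$. Indeed, one can take the coefficients of
$\Ad(u^{-1})\ga_1$ bounded and algebraically independent over a countable
field of definition of all the $C_w$. Then
$$
\ga=\ga_0+\vep(\ga_1-\ga_0)
$$
lies in $\NN_\xi$ for at most countably many $\vep\in\C$. We will show that
it lies in $\NN_\xi$ for all small $\vep$, which is a contradiction. Note
that $\ga'=\kappa(\ga)\in\NN_\xi$, and that $\ga'=\ga$ at $\vep=0$.

If $q$ is not a root of unity, take $\ga_0=\mathbf e$. The spaces
$\fg^\theta$ and $\fv$ are finite dimensional, and
$\fv=[\fg^\theta,\mathbf e]\oplus(\fv\cap\ker\ad\mathbf f)$. By the implicit
function theorem, $\ga$ is $G^\theta$-conjugate to $\ga'$ for small $\vep$.

Now let $q$ be a root of unity. By Lemma \ref{JORDAN}, it suffices to show
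that $\ga_s$ and $\ga'_s$ are $G^\theta$-conjugate for small $\vep$.

{\em Step 1: the choice of $\ga_0$.}
Let $\Delta$ be the lowest coefficient of the characteristic polynomial
of $\ad$ on $\dot\fg$ that does not vanish identically on $\NN$. By
(\ref{KOST}) and truncation, we can choose $\ga_0$ so that $\Delta(\ga_0)$
has the least $z$-adic order $m$ attained on $\NN$. Then
$z^{-m}\Delta(\ga)$ is holomorphic and nonzero near $(\vep,z)=(0,0)$.

Write $\fl(v)$ for the generalized null space of $\ad v$, which is the
centralizer of $v_s$. For small $\vep$ and small $z\ne0$, the spaces
$\fl(\ga(\vep,z))$ have constant dimension. So the Fitting decomposition
of $\ad\ga$ is holomorphic there. The same holds for $\ga'$.

{\em Step 2: holomorphic conjugacy.}
Let $\eta$ be the unique element of the Fitting complement of $\fl(\ga)$
with $\partial_\vep\ga-[\eta,\ga]\in\fl(\ga)$. Solve the linear equation
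$\partial_\vep g=\eta g$ with $g(0,z)=1$. By uniqueness, $g$ is fixed by
$\theta$ and $\varsigma$. The element $\bar\ga=\Ad(g^{-1})\ga$ satisfies
$\partial_\vep\bar\ga\in\fl(\bar\ga)$.

Let $p$ be the Fitting projector of $\ad\bar\ga$. Differentiating
$[p,\ad\bar\ga]=0$ gives $[\partial_\vep p,\ad\bar\ga]=0$. But
$\partial_\vep p$ maps each Fitting component to the other, so it is zero.
Thus $\fl(\bar\ga)=\fl(\ga_0(z))$ for all $\vep$, and $\bar\ga_s$ is the
projection of $\bar\ga$ to the center of this Levi subalgebra. Define $g'$
and $\bar\ga'$ from $\ga'$ in the same way.

For fixed $z$, the holomorphic curves $\bar\ga_s$ and $\bar\ga'_s$ lie in
this center and have the same invariants. So they differ by a single
element of the Weyl group of $\dot G$. This element fixes their common
initial point, whose centralizer is $\fl(\ga_0(z))$. It therefore fixes
the whole center. We obtain
\begin{equation}\label{HOL}
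\ga_s=\Ad(g\,g'^{-1})\ga'_s .
\end{equation}

{\em Step 3: conjugacy over $F$.}
Fix $\vep$. The function $gg'^{-1}$ may have an essential singularity at
$z=0$. Let $F_0\subset F$ be the field of convergent series. By restriction
of scalars, the elements of $\dot G$ that are fixed by $\theta,\varsigma$
and send $\ga'_s$ to $\ga_s$ are the points of an $F_0$-variety
$\mathcal T$. By (\ref{HOL}), it has a point over the field $\mathcal M$ of
$\theta,\varsigma$-invariant germs of meromorphic functions on punctured
discs. So $\mathcal T$ is a torsor under a linear algebraic group.

An element of $\mathcal M$ that is algebraic over $F_0$ has at most a pole
at $0$. Thus $F_0$ is algebraically closed in $\mathcal M$. The component of
$\mathcal T$ through our point is therefore geometrically connected, and it
is a torsor under a connected linear group. Over $F$, a perfect field of
cohomological dimension one, such torsors are trivial by Steinberg's
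theorem \cite{St1}. A point of $\mathcal T(F)$ is the required element of
$G^\theta$.
\end{proof}

\section{The irreducibility}

\begin{theorem}\label{MAIN}
Let $q,t_{\sht},t_{\lng}\in\C^*$ be arbitrary and let $Q\subset B\subset P$.
Assume that $\V'=\V/Rad$ is finite dimensional, as it always is at roots
of unity. Then $\V'$ is irreducible in each of the following cases:

i) the group $\Omega$ has no torsion;

ii) $t_{\sht}=t_{\lng}$.
\end{theorem}

\begin{proof}
By Proposition \ref{RETURN}, we may choose $B$ freely. Part (ii) is
Proposition \ref{EQUAL} if $t\ne1$. If $t=1$, all $\psi_i$ equal $s_i$ and
(\ref{RET}) is obvious.

For (i), let $L$ be an irreducible quotient of $\V'$. Its dual, made a left
module by $\phi$, embeds in $\V'$ and has annihilator $\phi(\Ann L)$. By
(\ref{DUAL}), the $X$-weights of both modules lie in $\hW\xi$.

Let $q$ be a root of unity and take $B=B_*$. By Lemma \ref{FLOW}, $\tau_+$
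preserves both $\CC(L)$ and $\phi(\CC(L))$. Hence $\tau_+$, $\tau_-$ and
$\sigma$ preserve $\CC(L)$, and Proposition \ref{CORE} applies.

Let $q$ have infinite order and take $B=P$. By Lemma \ref{GAUSS}, the
automorphism $\tau_+':\hw\mapsto\eta(\hw)^{-1}c(\hw)\hw$ is realized on both
modules as conjugation by $u$. So $\Ann L$ is preserved by $\tau'_+$, by
$\tau'_-=\phi\tau'_+\phi$, and by $\sigma'=\tau'_+(\tau'_-)^{-1}\tau'_+$. The
automorphisms that rescale $X_b$ and $Y_b$ by characters of $P/Q$ form a
group normalized by $\phi$ and $\tau_\pm$. Thus (\ref{SIGMA}) gives
$\sigma'(X_b)=\zeta(b)Y_b^{-1}$ for a character $\zeta$ of $P/Q$.

Let $f\in I=\ker(\V\to L)$. Then $f(X)$ kills $L$, and so does $\sigma'(f)$.
Applying the latter to the image of $1$ gives $f(\zeta\xi)=0$. Translation
by $\zeta$ permutes the submodules of $\V$. It therefore takes $I$ to a
maximal submodule contained in $\ker\de_\xi$, which must be $Rad$.
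\end{proof}

\begin{corollary}
Let $q$ be a root of unity. Then $\V'$ is irreducible whenever $R^0$ is
parabolic. This holds for all integral $k_{\sht},k_{\lng}$, whenever one of
$t_{\sht},t_{\lng}$ is not a root of unity, and for all but finitely many
pairs $(t_{\sht},t_{\lng})$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{OMEGA}. For integral $k$ one has $R^0=R$.
\end{proof}

\section{Reducible examples}

We take $B=Q$. By Proposition \ref{RETURN}, the conclusions about
reducibility and finite dimensionality hold for every $B$.

\medskip
{\bf The case of $B_2$.}
Let $t_{\lng}=q^{-1}$ and $t_{\sht}=-q^{-1}$, with $q^2\ne1$. Number the
simple roots so that $\al_1$ is short, and use the coordinates
$(X_{\al_1},X_\vartheta)$. Then
$$
s_0(a,b)=(a,q^2/b),\qquad s_1(a,b)=(1/a,b),\qquad s_2(a,b)=(b,a).
$$
The coefficient of $s_i$ in (\ref{TI}) vanishes when $b=-1$, $a=-q$ and
$b=qa$, respectively. Starting from $\xi$, we reach only the points
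$$
\xi=(-q,-q^2)\ \xrightarrow{\ s_0\ }\ (-q,-1)\ \xrightarrow{\ s_2\ }\ (-1,-q).
$$
No $T_i$ has a pole at these points, and neither arrow can be reversed. The
last point is fixed by $s_0$ and $s_1$. So $\V'$ has dimension $3$ and has
three composition factors.

By \cite[Theorem 5.1]{C1}, this radical cannot be $\tau_-$-invariant. The
proof of Proposition 3.2(iii) in \cite{C1} divides by
$\sum_{b\in B}q^{(b,b)/2+(b,\rho_k)}$. In our example this sum has the factor
$\sum_{j\in\Z}(-1)^jq^{j^2-j}=0$.

Torsion in $\Omega$ does not always force reducibility. For
$t_{\lng}=q^{-1}$ and $t_{\sht}=-1$, it is present by Proposition \ref{BC},
but $\xi=(-1,-q)$ and $\V'$ is one-dimensional.

\medskip
{\bf Arbitrary rank.}
Let $q$ have infinite order. We call $k$ {\bf negative} if each $t_\al$ is a
root of unity times $q^{-m_\al}$, with $m_\al\in\Q_{>0}$. Put
$$
d(R)=|R^1\cap R_+|-|R^0\cap R_+| .
$$

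\begin{lemma}\label{COUNT}
Let $q$ have infinite order and let $k$ be negative.

i) If $d(R)>n$, then $\V'$ is reducible.

ii) Suppose that for each $1\le i\le n$, more of the roots $\al$ with
$(\al,\om_i)<0$ lie in $R^1$ than in $R^0$. Then $\V'$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $x=u^{-1}\xi$ with $u\in\tW$, and let $\mathbf i$ be a reduced word for
$w$. The values $X_{\al_{i_j}}(x^{(j-1)})$ are the $X_{\tal}(\xi)$ for the
roots $\tal$ that are positive on $uA_0$ and negative on $uwA_0$. We call
these roots {\em crossed}. The operators (\ref{PSI}) are homogeneous of
degrees $-1$, $1$ and $0$. Hence
\begin{equation}\label{DEG}
\de_x\psi_{\mathbf i}=0\ \text{ if more crossed roots lie in $\tR^1$ than
in $\tR^0$.}
\end{equation}
Each root of $R^0$ or $R^1$ has a unique lift to $\tR^0$ or $\tR^1$. Define
$v\in\R^n$ by $(\al_i,v)=m_{\al_i}$ for $i>0$. Then $\tal(v)=0$ on $\tR^0$,
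and $\tal(v)=m_\al>0$ on $\tR^1$.

(i) Choose an alcove $uA_0$ whose closure contains $v$. All roots of $\tR^1$
are positive on it, so a minimal gallery from $A_0$ to $uA_0$ crosses none
of them. Going one step at a time, we get $\xi\to x=u^{-1}\xi$.

A nonsimple positive root $\al$ has $(\al,v)>m_\al$. So at least
$|R^1\cap R_+|-n$ roots of $\tR^1$ are negative on $A_0$. If $w^{-1}x=\xi$,
then $uw$ preserves $\tR^1$, and equally many are negative on $uwA_0$. They
are all crossed on the way from $uA_0$. At most $|R^0\cap R_+|$ roots of
$\tR^0$ are crossed. By (\ref{DEG}) and Lemma \ref{WORDS}, $x\not\to\xi$.

(ii) If $wA_0$ is not in the dominant chamber, then $w$ has a reduced word
beginning with some $i>0$, and $\de_\xi\psi_i=0$. Fix a large integer $M$.
Apart from finitely many, each dominant alcove $wA_0$ satisfies
$(\al_i^\vee,\cdot)>M$ for some $i$. Then a minimal gallery from $A_0$ to
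$wA_0$ passes through $A_0+M\om_i$.

Up to that alcove, the crossed roots of $\tR^0\cup\tR^1$ are exactly those
with $(\al,\om_i)<0$. Indeed, such roots have positive constant term because
$\tal(v)\ge0$, and $M$ is large. By (\ref{DEG}), this initial part of the
word already gives zero. Lemma \ref{WORDS} completes the proof.
\end{proof}

\begin{theorem}\label{RED}
i) Let $R$ be non-simply-laced, $t_{\lng}=q^{-1}$ and $t_{\sht}=\zeta q^{-1}$,
where $\zeta$ is a primitive $\nu$-th root of unity. Then $\V'$ is finite
dimensional and reducible for all $q$ except finitely many roots of unity.

ii) Let $R$ be $B_n$ or $C_n$, let $q$ have infinite order, and let $k$ be
negative. If $\Omega\neq1$, then $\V'$ is reducible. Hence, in this range, a
finite dimensional $\V'$ is irreducible if and only if $\Omega=1$.
\end{theorem}

\begin{proof}
(i) First let $q$ have infinite order. Put $h_\al=h_{\sht}(\al)$ for short
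$\al$ and $h_\al=h_{\lng}(\al)$ for long $\al$. For long roots, $\nu$ divides
$h_{\sht}$. It follows that $R^0$ and $R^1$ are given by $h_\al\equiv0$ and
$h_\al\equiv1\pmod\nu$.

For $G_2$, the positive roots of each length have $h_\al=1,1,2$. So
$R^0=\emptyset$, $d(R)=4$ and $-\vartheta\in R^1$. Both parts of Lemma
\ref{COUNT} apply.

For $\nu=2$, $d$ is the number of positive roots with odd $h_\al$ minus the
number with even $h_\al$. This makes sense for every standard parabolic
subsystem and is additive over components. A direct count gives
$$
d(A_{m-1})=\lfloor m/2\rfloor,\qquad
d(B_m)=d(C_m)=m+2\lfloor m/2\rfloor,\qquad d(F_4)=8 .
$$
Thus $d(R)>n$, and $d(R')<d(R)$ for every maximal proper standard parabolic
subsystem $R'$. Since $R^1=-R^1$, both parts of the lemma apply again.

The support of $\de_\xi\HH$ is now a finite set of points $x$ with
coordinates of the form $\zeta^aq^b$. By Lemma \ref{WORDS}, the modules
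$\de_x\HH$ are determined by the cases of (\ref{PSI}) at these points and by
the coincidences among the points $x$ and $s_ix$. These data are the same
for all $q$ except finitely many roots of unity.

(ii) Write $x_i=x_0p^i$ in the notation of Proposition \ref{BC}. That
proposition shows that $p$ has even order $2r$ in $E$, with $p^r=S_+S_-$. It
also gives an index $i_0<r$ with $x_{i_0}\in S_+\cup S_-$ and
$i_0+r\le n-1$. We count the contributions to $d(R)$.

The root $\ep_j-\ep_i$ lies in $R^1$ or $R^0$ when $j-i\equiv1$ or
$0\pmod{2r}$. These roots contribute $n-1-\lfloor(n-1)/2r\rfloor$.

The root proportional to $\ep_i$ lies in $R^1$ when $r$ divides $i$. It never
lies in $R^0$, since $S_\pm$ are not powers of $p$. These roots contribute
$1+\lfloor(n-1)/r\rfloor$.

The root $\ep_i+\ep_j$ lies in $R^1$ or $R^0$ when $i+j-2i_0\equiv1$ or
$0\pmod{2r}$. The number of pairs $i<j$ with $i+j=2a+1$ exceeds the number
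with $i+j=2a$ by one if $0\le2a\le n-2$, and equals it otherwise. Since
$2i_0\le n-2$, these roots contribute at least $1$.

Altogether $d(R)\ge n+1$, and Lemma \ref{COUNT} applies. The last claim
follows from Theorem \ref{MAIN}.
\end{proof}

\end{document}
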